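\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Cycle sets of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A construction of Faudree gives $2^{n/2}$ distinct sets of cycle lengths of $n$-vertex graphs.
Erd\H{o}s and Faudree conjectured that it can be improved by an unbounded factor, and Nenadov asked for an exponential improvement.
We prove the analogue of both statements for bipartite graphs.
There Faudree's construction gives $2^{n/4}$ sets, and we construct at least $2^{0.26n}$.
The conjecture for unrestricted graphs remains open.
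\end{abstract}

\section{Introduction}
The {\it cycle set} $\cC(G)$ of a graph $G$ is the set of lengths of its cycles.
A problem of Erd\H{o}s and Faudree (see \cite{Er} and Problem 84 in \cite{Bl}) asks for the number $f(n)$ of sets which occur as the cycle set of an $n$-vertex graph.
They conjectured that $f(n)=o(2^n)$.
Verstra\"ete \cite{Ve} confirmed this by showing $f(n)\leq 2^{n-n^{1/10}}$,
and Nenadov \cite{Ne} strengthened his bound to $f(n)\leq 2^{n-n^{1/2-o(1)}}$.
The problem is also discussed in the survey of Montgomery \cite{Mo}.

In the other direction, the best known exponential rate comes from a construction of Faudree, which gives
\begin{align}\label{equ:faudree}
f(n)\geq 2^{n/2}
\end{align}
for even $n\geq 4$. We recall it here.
Take the path $1,2,\dots,n$, choose a set $A\subseteq\{n/2+1,\dots,n\}$, and join the vertex $1$ to every $a\in A$.
The cycles with one new edge have the lengths $a\in A$.
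The cycles with two new edges have the lengths $a'-a+2$ with $a<a'$ in $A$, and these are at most $\min A$.
So the cycle set meets $\{n/2+1,\dots,n\}$ exactly in $A$, and \eqref{equ:faudree} follows.
In short, one half of the possible lengths can be prescribed freely.
Erd\H{o}s and Faudree expected that one can do better.

\begin{conjecture}[Erd\H{o}s and Faudree, see Problem 84 in \cite{Bl}]\label{conj:EF}
$$\lim_{n\to\infty} f(n)/2^{n/2}=\infty.$$
\end{conjecture}

\noindent Nenadov \cite{Ne} raised the stronger question whether $f(n)\geq 2^{(1+c)n/2}$ for some constant $c>0$.

We consider the restriction of this problem to bipartite graphs.
Let $f_b(n)$ be the number of cycle sets of $n$-vertex bipartite graphs.
Only even lengths are now possible, so $f_b(n)\leq 2^{n/2}$.
Faudree's graph is bipartite exactly when all members of $A$ are even.
Thus it again prescribes one half of the possible lengths, and gives
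\begin{align}\label{equ:faudree-b}
f_b(n)\geq 2^{n/4}
\end{align}
when $4$ divides $n$.
The bipartite forms of the two questions above ask whether $f_b(n)/2^{n/4}\to\infty$, and whether $f_b(n)\geq 2^{(1+c)n/4}$ for some $c>0$.
The following theorem answers both, with $c=1/25$.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, the 2-connected planar bipartite graphs with at most $n$ vertices have at least $2^{0.26n}$ distinct cycle sets.
In particular, $f_b(n)\geq 2^{0.26n}$.
\end{thm}

We stress that the cited sources pose these questions for all graphs, and that Theorem~\ref{thm:main} does not imply Conjecture~\ref{conj:EF}.
A parity obstruction, explained in Section~\ref{sec:remarks}, keeps our construction from doing so.

In Faudree's graph each new edge decides one cycle length, and the cycles through two new edges use up half of the range.
We replace the new edges by paths, each of which decides two cycle lengths.
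The cycles through two such paths are confined to a single residue class modulo $6$, that is, to one third of the even numbers.
The other two thirds can then be prescribed.
The price is paid in the inner vertices of the paths, and we show that the gain outweighs it.

Throughout, graphs are finite and simple, and $[N]=\{1,\dots,N\}$.
For a set $X$ of integers and an integer $t$, we write $X+t=\{x+t: x\in X\}$.
An empty product equals $1$.

The rest of the paper is arranged in the following way.
In Section~\ref{sec:setting}, we define our graphs and compute their cycle sets.
In Section~\ref{sec:tiles}, we assemble such graphs from pieces called tiles, and show that the cycle set determines the tiles.
In Section~\ref{sec:count}, we estimate the generating function of the tiles.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and return to unrestricted graphs in Section~\ref{sec:remarks}.

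\section{Basic setting}\label{sec:setting}
A {\it subdivided fan} consists of a path $P=p_0p_1\cdots p_m$, a vertex $v\notin V(P)$, and a collection of paths from $v$ to $P$, called {\it spokes}.
The inner vertices of a spoke lie neither on $P$ nor on any other spoke.
A spoke has {\it type} $(a,w)$ if it ends at $p_a$ and has length $w$.
We require different spokes to have different types, so that the graph is simple.

\begin{prop}\label{prop:fan}
The cycles of a subdivided fan correspond bijectively to the unordered pairs of distinct spokes.
The cycle given by spokes of types $(a,w)$ and $(a',w')$ with $a\leq a'$ has length $(a'+w')-(a-w)$.
\end{prop}
\begin{proof}
Deleting $v$ leaves a tree. So every cycle passes through $v$, and any two edges at $v$ lie on exactly one cycle.
This cycle consists of the two spokes containing these edges and the subpath of $P$ between their ends.
Its length is $w+(a'-a)+w'$.
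\end{proof}

Hence a spoke affects the cycle set through the two numbers $a+w$ and $a-w$.
Coordinates of this kind were used by Gollin et al.\ \cite{Go} to construct subdivided ladders with few cycle lengths.
We keep each of the two numbers in a fixed residue class modulo $6$.

\begin{dfn}\label{dfn:G}
Let $N\geq 1$ and $E\subseteq\{(x,y)\in [N]^2: x\geq y\}$.
Let $G_N(E)$ be the subdivided fan with $m=6N$ and the following spokes:
\begin{itemize}
\item a {\bf left} spoke of type $(0,1)$ and a {\bf right} spoke of type $(6N,1)$;
\item for each $(x,y)\in E$, an {\bf ordinary} spoke of type $\big(3(x+y)-4,\ 3(x-y)+1\big)$.
\end{itemize}
Let $X(E)$ and $Y(E)$ be the sets of first and of second coordinates of the pairs in $E$, respectively, and let
$$\cost(E)=\sum_{(x,y)\in E}(x-y).$$
\end{dfn}

The type $(a,w)$ of the ordinary spoke of $(x,y)$ satisfies $2\leq a\leq 6N-4$, $w\geq 1$ and
\begin{align}\label{equ:coord}
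a+w=6x-3,\qquad a-w=6y-5.
\end{align}
So all these types are distinct and $G_N(E)$ is well defined.

\begin{lem}\label{lem:read}
The graph $G_N(E)$ is 2-connected, planar and bipartite, and it has $6N+2+3\cost(E)$ vertices.
Its cycle set determines the triple $\big(N,X(E),Y(E)\big)$.
\end{lem}
\begin{proof}
The graph is obtained from the cycle $vp_0p_1\cdots p_{6N}v$ by adding ears which all start at $v$.
Hence it is 2-connected and planar.
This cycle has $6N+2$ vertices and the spoke of $(x,y)$ has $3(x-y)$ inner vertices, which gives the vertex count.

By Proposition~\ref{prop:fan} and \eqref{equ:coord}, the cycles of $G_N(E)$ are the following.
\begin{itemize}
\item[(i)] The left and right spokes give the length $6N+2$.
\item[(ii)] The ordinary spokes of $(x,y)$ and $(x',y')$, where $x+y\leq x'+y'$, give the length $6(x'-y)+2$.
\item[(iii)] The left spoke and the spoke of $(x,y)$ give the length $6x-2$.
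\item[(iv)] The right spoke and the spoke of $(x,y)$ give the length $6(N+1-y)$.
\end{itemize}
All these lengths are even, so the graph is bipartite.
The largest of them is $6N+2$, which determines $N$.
Modulo $6$, the lengths in (i) and (ii) are congruent to $2$, those in (iii) to $4$, and those in (iv) to $0$.
Therefore, writing $\cC=\cC(G_N(E))$, we have
$$X(E)=\{x\in[N]: 6x-2\in \cC\}\quad\mbox{and}\quad Y(E)=\{y\in [N]: 6(N+1-y)\in \cC\}.$$
This proves the lemma.
\end{proof}

\section{Assembling graphs from tiles}\label{sec:tiles}
In view of Lemma~\ref{lem:read}, we need many pairs $(X(E),Y(E))$ for which $\cost(E)$ is small.
Cost zero forces $X(E)=Y(E)$, which gives only about $2^{n/6}$ cycle sets on $n$ vertices.
We separate the two sets by using pairs $(x,y)$ with $y$ a little smaller than $x$.

\begin{dfn}
A {\bf tile} is a pair $T=(X,Y)$ of nonempty finite sets of positive integers with $\max Y\leq \min X$.
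Its {\bf length} is $\ell(T)=\max X$. We put
$$E(T)=\{(\min X,y): y\in Y\}\cup\{(x,\max Y): x\in X\},$$
and call $\omega(T)=2\ell(T)+\cost(E(T))$ the {\bf weight} of $T$.
\end{dfn}

Every $(x,y)\in E(T)$ satisfies $1\leq y\leq x\leq \ell(T)$.
The first coordinates of $E(T)$ form the set $X$, and the second coordinates form the set $Y$.

Let $\mathbf{T}=(T_1,\dots,T_k)$ be a nonempty sequence of tiles, where $T_i=(X_i,Y_i)$.
We place the tiles one after another.
Let $N_0=0$ and $N_i=\ell(T_1)+\dots+\ell(T_i)$ for $i\in[k]$, and define
$$E(\mathbf{T})=\bigcup_{i\in[k]}\big\{(x+N_{i-1},\,y+N_{i-1}): (x,y)\in E(T_i)\big\}$$
and $G(\mathbf{T})=G_{N_k}(E(\mathbf{T}))$.

\begin{lem}\label{lem:tiles}
The graph $G(\mathbf{T})$ has $2+3\sum_{i\in[k]}\omega(T_i)$ vertices, and its cycle set determines the sequence $\mathbf{T}$.
\end{lem}
\begin{proof}
The pairs coming from $T_i$ have both coordinates in the interval $(N_{i-1},N_i]$.
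So the union defining $E(\mathbf{T})$ is disjoint, and $\cost(E(\mathbf{T}))=\sum_i\cost(E(T_i))$.
The vertex count now follows from Lemma~\ref{lem:read}.
By the same lemma, the cycle set determines
$$X=\bigcup_{i\in[k]}(X_i+N_{i-1})\quad\mbox{and}\quad Y=\bigcup_{i\in[k]}(Y_i+N_{i-1}).$$

We show how to recover $T_1$ from $X$ and $Y$.
All elements coming from $T_2,\dots,T_k$ are larger than $N_1=\max X_1$.
Thus $\min X=\min X_1$, and as $\max Y_1\leq \min X_1$, we get
$$Y_1=\{y\in Y: y\leq \min X\}.$$
If $Y=Y_1$, then $k=1$ and $X_1=X$.
Otherwise let $z=\min(Y\setminus Y_1)=N_1+\min Y_2$.
Since $\min Y_2\leq \min X_2$, every element of $X\setminus X_1$ is at least $z$.
Every element of $X_1$ is at most $N_1<z$.
Hence $X_1=\{x\in X: x<z\}$.

So $T_1$ is determined.
Removing $X_1$ from $X$ and $Y_1$ from $Y$, and then subtracting $N_1$, gives the corresponding sets for $(T_2,\dots,T_k)$.
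Repeating the argument recovers all of $\mathbf{T}$.
\end{proof}

\section{Counting the tiles}\label{sec:count}
This section contains the only numerical estimate in the proof.

\begin{lem}\label{lem:sum}
Let $u=0.582$. There is a finite set $\cT$ of tiles such that $\sum_{T\in\cT}u^{\omega(T)}>1$.
\end{lem}

We first evaluate the sum over all tiles. For $0<u<1$, put
$$q_i=\frac{u^i}{1-u^i}\quad (i\geq 1)\qquad\mbox{and}\qquad \pi_r=\prod_{i=1}^{r}q_{i+2}\quad (r\geq 0).$$

\begin{prop}\label{prop:gf}
For $0<u<1$, we have
$$\sum_{T}u^{\omega(T)}=q_2\sum_{r,s\geq 0}(1+q_{r+s+3})\,\pi_r\pi_s,$$
where the sum on the left is over all tiles.
\end{prop}
\begin{proof}
All terms are positive, so we may rearrange them freely.
Fix $r,s\geq 0$ and consider the tiles $T=(X,Y)$ with
$$Y=\{y_0<y_1<\dots<y_r\}\quad\mbox{and}\quad X=\{x_s<\dots<x_1<x_0\}.$$
Let $g=y_0$ and $h=x_s-y_r$.
Also let $a_i=y_i-y_{i-1}$ for $i\in[r]$ and $b_j=x_{j-1}-x_j$ for $j\in[s]$.
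These tiles correspond bijectively to the choices of integers $g,a_i,b_j\geq 1$ and $h\geq 0$, and
$$\ell(T)=g+h+\sum_{i\in[r]}a_i+\sum_{j\in[s]}b_j.$$

The set $E(T)$ consists of $r+s+1$ distinct pairs, namely $(x_s,y_i)$ for $0\leq i\leq r$ and $(x_j,y_r)$ for $0\leq j<s$.
We have
$$x_s-y_i=h+a_{i+1}+\dots+a_r\quad\mbox{and}\quad x_j-y_r=h+b_{j+1}+\dots+b_s.$$
So in $\cost(E(T))$ the term $h$ occurs $r+s+1$ times, $a_i$ occurs $i$ times, and $b_j$ occurs $j$ times.
It follows that
$$\omega(T)=2g+(r+s+3)h+\sum_{i\in[r]}(i+2)a_i+\sum_{j\in[s]}(j+2)b_j.$$
Hence the sum of $u^{\omega(T)}$ over these tiles is a product of geometric series.
The variable $g$ contributes $q_2$ and the variable $h$ contributes $1+q_{r+s+3}$,
while the $a_i$ contribute $\pi_r$ and the $b_j$ contribute $\pi_s$.
Summing over $r$ and $s$ gives the formula.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sum}.]
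For $u=0.582$, we have
$$u^2=0.338724,\quad u^3>0.197137,\quad u^4>0.114733,\quad u^5>0.066775,\quad u^6>0.038863.$$
Since $t/(1-t)$ is increasing on $(0,1)$, this gives
$$q_2>0.5122,\quad q_3>0.2455,\quad q_4>0.1296,\quad q_5>0.0715,\quad q_6>0.04.$$
Therefore $\pi_0=1$, $\pi_1>0.2455$, $\pi_2>0.0318$ and $\pi_3>0.0022$.
Let $\sigma_d=\sum_{r+s=d}\pi_r\pi_s$. Then $\sigma_0=1$ and
$$\sigma_1=2\pi_1>0.491,\qquad \sigma_2=2\pi_2+\pi_1^2>0.1238,\qquad \sigma_3=2\pi_3+2\pi_1\pi_2>0.02.$$
Keeping only the terms with $r+s\leq 3$ in Proposition~\ref{prop:gf}, we obtain
\begin{align*}
\sum_T u^{\omega(T)}&>0.5122\,\big(1.2455+1.1296\cdot 0.491+1.0715\cdot 0.1238+1.04\cdot 0.02\big)\\
&>0.5122\cdot 1.9535>1.
\end{align*}
As the inequality is strict, some finite partial sum also exceeds $1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
We now prove Theorem~\ref{thm:main}.
Take $u$ and $\cT$ from Lemma~\ref{lem:sum}, and let $K$ be the largest weight of a tile in $\cT$.
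For an integer $M\geq 0$, let $t(M)$ be the number of sequences of tiles from $\cT$ with total weight at most $M$, including the empty sequence.
We claim that
\begin{align}\label{equ:t}
t(M)\geq u^{K-M}.
\end{align}
For $M\leq K$ this holds because $t(M)\geq 1$.
For $M>K$, we classify the nonempty sequences by their first tile.
All weights are positive integers, so induction and Lemma~\ref{lem:sum} give
$$t(M)\geq \sum_{T\in\cT}t\big(M-\omega(T)\big)\geq u^{K-M}\sum_{T\in\cT}u^{\omega(T)}\geq u^{K-M}.$$
This proves \eqref{equ:t}.

Let $M=\lfloor (n-2)/3\rfloor\geq (n-4)/3$.
By Lemmas~\ref{lem:read} and~\ref{lem:tiles}, each nonempty sequence counted by $t(M)$ gives a 2-connected planar bipartite graph with at most $n$ vertices,
and different sequences give different cycle sets.
So the number of cycle sets of such graphs is at least
$$t(M)-1\geq u^{K+4/3}\cdot u^{-n/3}-1.$$
Since $u=0.582<2^{-0.78}=0.58236\ldots$, we have $u^{-1/3}>2^{0.26}$.
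As $K$ is an absolute constant, the last expression is at least $2^{0.26n}$ for all sufficiently large $n$.
Finally, adding isolated vertices does not change the cycle set, so $f_b(n)\geq 2^{0.26n}$.
\qed

\section{Concluding remarks}\label{sec:remarks}
We have shown that among bipartite graphs, Faudree's bound \eqref{equ:faudree-b} can be improved by an exponential factor.
Let us explain why the same construction does not improve \eqref{equ:faudree}.

Suppose that we halve all lengths in $G_N(E)$ and then lengthen each spoke by $1/2$.
The path $P$ now has length $3N$, and the spoke of $(x,y)$ has type
\begin{align}\label{equ:half}
\Big(\tfrac32(x+y)-2,\ \tfrac32(x-y)+1\Big).
\end{align}
Each cycle length $\ell$ becomes $\ell/2+1$, and the number of vertices is formally halved, up to an additive constant.
If this were always a graph, we would get $f(n)\geq 2^{0.52n}$.
However, \eqref{equ:half} is a pair of integers only when $x\equiv y \pmod 2$.
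This reflects the fact that $a+w$ and $a-w$ have the same parity for every spoke.
One can respect the restriction by tiling the odd and the even members of $[N]$ separately.
To beat $2^{n/2}$ in this way, one would need $\sum_T u^{\ell(T)+\cost(E(T))}>1$ at $u=2^{-3/2}$, and numerically this sum is only about $0.81$.

The halved construction does give a result on the even cycle lengths of unrestricted graphs.
Take $N$ odd, $X\subseteq[N]$ and $E=\{(x,x):x\in X\}$.
Then \eqref{equ:half} defines a graph with $3N+2$ vertices.
Its cycle lengths are $3x$ and $3(N-x)+4$ for $x\in X$, together with some numbers congruent to $2$ modulo $3$.
The number $3x$ is even when $x$ is even, and $3(N-x)+4$ is even when $x$ is odd.
So the even cycle lengths alone determine $X$, and $n$-vertex graphs have at least $2^{n/3-O(1)}$ distinct sets of even cycle lengths.

We have not optimized the constant $0.26$.
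It would be interesting to decide whether $f_b(n)\leq 2^{n/3+o(n)}$.

\end{document}
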